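\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cone}{Cone}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Cont}{\textup C}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Mat}{\mathbb M}
\newcommand*{\N}{\mathbb N}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Good}{\mathcal G}
\newcommand*{\U}{\mathcal U}
\newcommand*{\V}{\mathcal V}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
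\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\gen}{\langle}{\rangle}
\newcommand*{\inner}[2]{(#1\mid #2)}

\begin{document}
\title[Pureness and the Global Glimm Property for bundles]{Pureness and the Global Glimm Property\\for bundles of non-simple C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let \(A\) be a \(\Cont_0(X)\)-algebra over a locally compact space~\(X\) that is finite-dimensional or, more generally, locally has property~C.  We prove that \(A\) is pure if and only if all its fibres are pure.  The same holds for the Global Glimm Property and for pure infiniteness.  The fibres need not be simple, separable or exact, and the bundle need not be continuous.  The key step is to show that, in a \(\Cst\)-algebra with the Global Glimm Property, two hereditary subalgebras can be shrunk to almost orthogonal ones that remain non-zero on a given compact part of their common spectrum.  We apply the results to Glimm quotients, crossed products for free and proper actions, and reduced \(\Cst\)-algebras of central group extensions.
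\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Many \(\Cst\)-algebras come with a continuous map from their primitive ideal space to a locally compact Hausdorff space~\(X\).  Examples are \(\Cst\)-algebras with a large centre, \(\Cst\)-algebras of central group extensions, and crossed products for proper actions.  Such a \(\Cont_0(X)\)-algebra~\(A\) consists of the sections of an upper semicontinuous bundle, and one would like to read off its properties from the fibres~\(A_x\).  A model result is due to Hirshberg, R\o rdam and Winter~\cite{HRW}.  If \(A\) is separable, \(X\) is finite-dimensional and all fibres absorb the Jiang--Su algebra~\(\mathcal Z\), then \(A\) absorbs~\(\mathcal Z\).  Their proof uses central sequences, which are often unavailable for non-nuclear algebras.

Two weaker regularity properties do not refer to central sequences.  A \(\Cst\)-algebra is \emph{pure} if its Cuntz semigroup is almost unperforated and almost divisible (see \cite{Winter,APTV}).  It has the \emph{Global Glimm Property} if all its hereditary subalgebras contain almost full square-zero elements (see \cite{KR2,TV}).  Much less is known about these properties for bundles.  Blanchard and Kirchberg prove the Global Glimm Property for continuous bundles with \emph{simple}, non-elementary fibres over a finite-dimensional space \cite[Theorem~4.3]{BK}.  Its behaviour for general bundles is recorded as an open problem in \cite[Remark~2.4]{Vilalta}.  The closest work on pureness is that of Seth and Vilalta~\cite{SV}, which treats the trivial bundles \(\Cont(X,B)\) for a pure \(\Cst\)-algebra~\(B\).  They show that \(\Cont(X,B)\) is pure if and only if it has the Global Glimm Property, and they verify this when \(B\) is simple or satisfies another extra hypothesis.

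In this paper, we prove that both properties pass from arbitrary fibres to~\(A\) if \(X\) is finite-dimensional (Theorems \ref{the:Glimm_bundle} and~\ref{the:pure_bundle}).  It is enough that the compact subsets of~\(X\) have property~C in the sense of Haver, Addis and Gresham \cite{Haver,AG}.  This also covers all countable-dimensional metrisable spaces.  We assume nothing else about \(A\) or its fibres.  The theorem on pureness is false without some condition on~\(X\) (see Example~\ref{exa:HRW}).

Non-simple fibres are harder for the following reason.  To patch two local constructions, one shrinks them until they no longer interfere.  In a simple fibre, whatever remains is still full.  In a non-simple fibre, it has to remain non-zero in a whole compact set of irreducible representations, and there may be no central functions to localise in this set.  Our main tool, Theorem~\ref{the:separation}, overcomes this.  It says that the Global Glimm Property alone allows us to make two hereditary subalgebras almost orthogonal while keeping such a set.  For purely infinite algebras, a statement of this kind is the content of strong pure infiniteness~\cite{KR2}, which was recently shown to be automatic~\cite{OpenAI}.  That proof, like ours, uses cut-offs by ideals and the scaling elements of Blackadar and Cuntz~\cite{BC}.  We need no infiniteness assumption, because the quotient in which the difficulty occurs contains a scaling element anyway.

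Section~\ref{sec:ideals} collects facts about right ideals, and Section~\ref{sec:separation} proves the separation theorem.  In Section~\ref{sec:sections}, we adapt Uspenskij's selection argument for spaces with property~C~\cite{Uspenskij} to \(\Cont(X)\)-algebras.  The main theorems are proved in Sections \ref{sec:Glimm} and~\ref{sec:pure}, each in two rounds.  First the separation theorem shows that certain spaces of local solutions are connected.  This settles the case \(X=[0,1]\).  That case then implies that these spaces are highly connected, which settles the general case.  For pureness, we follow the strategy of \cite{APTV,SV} and only check comparison and divisibility up to fixed constants.  Section~\ref{sec:applications} contains applications and examples.

\section{Right ideals and their supports}
\label{sec:ideals}

Let \(A\) be a \(\Cst\)-algebra and \(\hat A\) its spectrum.  Compact subsets of~\(\hat A\) need not be Hausdorff.  For \(a\in A\), the function \(\pi\mapsto\norm{\pi(a)}\) is lower semicontinuous, and the set where it is at least \(\delta>0\) is compact \cite[3.3.2 and 3.3.7]{Dixmier}.

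All right ideals are assumed to be closed.  For a right ideal~\(E\) and \(\pi\in\hat A\), let \(E_\pi\) be the closed span of the ranges of the operators in~\(\pi(E)\).  The \emph{support} of~\(E\) is the open set
\[
  \supp E\defeq\{\pi\in\hat A: E_\pi\neq0\}.
\]
For \(a\in A\), we put \(\gen{a}\defeq\overline{aA}\) and \(\supp a\defeq\supp\gen{a}\).  Such right ideals are called \emph{principal}.  The polar decomposition of~\(a\) gives an isometric isomorphism of Hilbert modules between \(\gen{a}=\gen{aa^*}\) and \(\gen{a^*}=\gen{a^*a}\).  A \emph{unit for}~\(E\) is a positive contraction \(e\in A\) with \(ey=y\) for all \(y\in E\).  We write \(E\Subset F\) if \(F\) contains a unit for~\(E\).  And \(E^\perp\defeq\{y\in A:E^*y=0\}\).

Let \([a]\) denote the class of a positive element in the Cuntz semigroup \(\Cu(A)\), and put \([\gen{a}]\defeq[aa^*]\).  We use the following standard facts about positive elements \(a,b\) and \(\delta>0\) (see \cite[Section~2]{Rordam} and \cite[Section~2]{KR1}):
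\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} if \(\norm{a-b}<\delta\), then \([(a-\delta)_+]\le[b]\);
\item\label{R2} if \([a]\le[b]\), then there is \(u\in\gen{b}\) with \(u^*u=(a-\delta)_+\);
\item\label{R3} if \(\supp a\subseteq\supp b\), then \([(a-\delta)_+]\le k[b]\) for some \(k\ge1\).
\end{enumerate}

\begin{lemma}
  \label{lem:shrink}
  Let \(E\) be a right ideal and \(K\subseteq\supp E\) compact.  There is a positive contraction~\(p\) with \(\gen{p}\Subset E\) and \(\norm{\pi(p)}=1\) for all \(\pi\in K\).
\end{lemma}

\begin{proof}
  Some finite sum~\(b\) of positive elements of~\(E\) has \(K\subseteq\supp b\).  By lower semicontinuity, \(\norm{\pi(b)}\ge2\delta\) on~\(K\) for some \(\delta>0\).  Let \(p\defeq\varphi(b)\), where \(\varphi\) increases from \(0\) to~\(1\) on \([\delta,2\delta]\) and is constant on either side.  Then \(\min(1,b/\delta)\in E\) is a unit for~\(\gen{p}\).
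\end{proof}

For a right ideal~\(F\), \(T\in A\) and \(\eps>0\), let
\[
  O(F,T,\eps)\defeq\{\pi\in\hat A:\norm{\pi(T)\xi}<\eps\text{ for some unit vector }\xi\in F_\pi\}.
\]
The next lemma builds an approximate kernel of~\(T\) inside~\(F\).

\begin{lemma}
  \label{lem:kernel}
  If \(F\) is principal, then there is a principal right ideal \(N\subseteq F\) such that
  \begin{enumerate}
  \item\label{lem:kernel1} \(\norm{\pi(T)\xi}\le\eps\norm{\xi}\) for all \(\pi\in\hat A\) and \(\xi\in N_\pi\);
  \item\label{lem:kernel2} \(\supp N=O(F,T,\eps)\);
  \item\label{lem:kernel3} \([F]\le[N]+[(T^*T-\eps^2/2)_+]\).
  \end{enumerate}
  For general~\(F\), the set \(O(F,T,\eps)\) is open, and each compact subset of it lies in the support of a right ideal \(N\subseteq F\) that satisfies~\ref{lem:kernel1}.
\end{lemma}

\begin{proof}
  Let \(F=\gen{b}\) with \(b\ge0\).  Put \(h\defeq b(\eps^2-T^*T)b\), \(y\defeq bh_+\) and \(N\defeq\gen{y}\).  Then \(y^*(\eps^2-T^*T)y=h_+^3\ge0\).  This gives~\ref{lem:kernel1}.  It also gives \(h_+^3\le\eps^2y^*y\), so that \([h_+]\le[N]\) and \(\supp N=\supp h_+\).  Now \(\pi(h_+)\neq0\) if and only if some vector~\(\xi\) in the range of~\(\pi(b)\) has \(\norm{\pi(T)\xi}<\eps\norm{\xi}\).  This proves~\ref{lem:kernel2}.  And~\ref{lem:kernel3} follows from
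  \[
    \eps^2b^2=h+bT^*Tb\le h_++b(T^*T-\eps^2/2)_+b+\eps^2b^2/2.
  \]
  In general, \(O(F,T,\eps)\) is the directed union of the open sets \(O(\gen{b},T,\eps)\) for positive \(b\in F\).  This implies the last statement.
\end{proof}

\begin{definition}[\cite{KR2,TV}]
  A \(\Cst\)-algebra~\(A\) has the \emph{Global Glimm Property} if for all \(a\in A_+\) and \(\delta>0\) there is \(z\in\overline{aAa}\) with \(z^2=0\) and \(\supp{(a-\delta)_+}\subseteq\supp z\).
\end{definition}

By Lemma~\ref{lem:shrink} and the compactness of \(\{\pi:\norm{\pi(a)}\ge\delta\}\), this is equivalent to the following: for every right ideal~\(E\) and every compact \(K\subseteq\supp E\), there is \(z\in E\cap E^*\) with \(z^2=0\) and \(K\subseteq\supp z\).  Then \(\gen{z}\) and~\(\gen{z^*}\) are orthogonal, isomorphic right ideals in~\(E\).

\begin{definition}[\cite{Winter,APTV}]
  For \(\alpha,\beta\in\Cu(A)\), write \(\alpha<_s\beta\) if \((k+1)\alpha\le k\beta\) for some \(k\ge1\).  Let \(m,n\ge0\).  We call~\(A\) \emph{\((m,n)\)-pure} if
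  \begin{enumerate}
  \item \(\alpha<_s\beta_j\) for \(j=0,\dotsc,m\) implies \(\alpha\le\beta_0+\dotsb+\beta_m\);
  \item for \(\alpha'\ll\alpha\) and \(k\ge1\), there is~\(\beta\) with \(k\beta\le\alpha\) and \(\alpha'\le(k+1)(n+1)\beta\).
  \end{enumerate}
  For \(m=n=0\), these conditions are called almost unperforation and almost divisibility, and \(A\) is called \emph{pure}.
\end{definition}

Pureness and the Global Glimm Property pass to ideals, quotients, stabilisations and inductive limits (see \cite{PTV} and \cite[Section~3]{TV}).  We shall use two deeper results.

\begin{theorem}[{\cite[Theorem~5.7]{APTV}}]
  \label{the:APTV}
  A \(\Cst\)-algebra that is \((m,n)\)-pure for some \(m,n\) is pure.
\end{theorem}

\begin{theorem}[{\cite[Theorems 3.6 and~7.1]{TV}}]
  \label{the:TV}
  Pure \(\Cst\)-algebras have the Global Glimm Property.  If \(A\) has the Global Glimm Property, then \(\Cu(A)\) is ideal-filtered: if \(\gamma'\ll\gamma\), \(\gamma\le\infty\alpha\) and \(\gamma\le\infty\beta\), then there is \(\omega\le\alpha,\beta\) with \(\gamma'\le\infty\omega\).
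\end{theorem}

\begin{lemma}
  \label{lem:link}
  Let \(A\) have the Global Glimm Property.  Let \(E,F\) be right ideals and \(K\subseteq\supp E\cap\supp F\) compact.  There is \(w\in E\cap F^*\) with \(K\subseteq\supp w\).
\end{lemma}

\begin{proof}
  Lemma~\ref{lem:shrink} gives positive elements \(p\in E\) and \(q\in F\) whose supports contain~\(K\).  It also gives a positive element~\(c\) of norm~\(1\) on~\(K\) in the intersection of the two-sided ideals generated by \(p\) and~\(q\).  Apply Theorem~\ref{the:TV} to \([(c-1/2)_+]\ll[c]\).  We get \(d\in(A\otimes\Comp)_+\) with \([d]\le[p],[q]\) and \(K\subseteq\supp d\).  Choose \(\delta>0\) with \(K\subseteq\supp{(d-\delta)_+}\).  By~\ref{R2}, \((d-\delta)_+=x^*x=y^*y\) with \(x\in\overline{p(A\otimes\Comp)}\) and \(y\in\overline{q(A\otimes\Comp)}\).  Then \(w\defeq xy^*\) lies in \(E\cap F^*\), and \(x^*wy=(d-\delta)_+^2\).
\end{proof}

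\begin{lemma}
  \label{lem:complement}
  Let \(A\) have the Global Glimm Property.  Let \(E_0\subseteq E\) be right ideals and \(K\subseteq\supp E_0\) compact.  There is a right ideal \(S\subseteq E_0\) with \(K\subseteq\supp S\) and \(\supp(E\cap S^\perp)=\supp E\).
\end{lemma}

\begin{proof}
  Choose \(z\in E_0\cap E_0^*\) with \(z^2=0\) and \(K\subseteq\supp z\).  Choose \(S\Subset\gen{z}\) with \(K\subseteq\supp S\), and let \(g\in\gen{z}\) be a unit for~\(S\).  Then \((1-g)E\subseteq E\cap S^\perp\).  If \(\pi\) vanishes on \((1-g)E\), then it vanishes on \(z^*=(1-g)z^*\).  So \(\pi(g)=0\), and hence \(\pi(E)=0\).
\end{proof}

\section{Separation of right ideals}
\label{sec:separation}

We call two right ideals \(E\) and~\(F\) \emph{\(\eps\)-orthogonal} if \(\abs{\inner{\xi}{\zeta}}\le\eps\norm{\xi}\norm{\zeta}\) for all \(\pi\in\hat A\), \(\xi\in E_\pi\) and \(\zeta\in F_\pi\).  We call them \emph{\(\eps\)-separable over} \(K\subseteq\hat A\) if they contain \(\eps\)-orthogonal right ideals \(E'\subseteq E\) and \(F'\subseteq F\) whose supports both contain~\(K\).

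\begin{theorem}
  \label{the:separation}
  Let \(A\) have the Global Glimm Property.  Let \(E,F\) be right ideals and \(K\subseteq\supp E\cap\supp F\) compact.  Then \(E\) and~\(F\) are \(\eps\)-separable over~\(K\) for all \(\eps>0\).
\end{theorem}

We prepare the proof with two lemmas.  The first one allows us to pass to a quotient in which a unit for~\(E\) is bounded below on~\(F\).

\begin{lemma}
  \label{lem:reduction}
  Let \(E,F\) be right ideals in a \(\Cst\)-algebra~\(A\), let \(K\subseteq\supp E\cap\supp F\) be compact, and let \(e\) be a unit for~\(E\).  Let \(J\) be the two-sided ideal with spectrum \(O(F,e,\eps)\) and let \(B\defeq A/J\).  If the images of \(E\) and~\(F\) in~\(B\) are \(\eps/2\)-separable over \(K\cap\hat B\), then \(E\) and~\(F\) are \(\eps\)-separable over~\(K\).
\end{lemma}

\begin{proof}
  Let \(E_B\) and~\(F_B\) be \(\eps/2\)-orthogonal right ideals in the two images, with supports containing \(K\cap\hat B\).  Let \(\tilde E\subseteq E\) be the preimage of~\(E_B\).  It maps onto~\(E_B\) and contains~\(EJ\).  So \(K\subseteq\supp\tilde E\).  Choose \(E'\Subset\tilde E\) with \(K\subseteq\supp E'\), and let \(g\in\tilde E\) be a unit for~\(E'\).

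  We claim that \(K\subseteq O(F,g,\eps)\).  Since \(g=ge\), this set contains \(O(F,e,\eps)\).  Any other \(\pi\in K\) belongs to~\(\hat B\).  Then \(\pi(g)\) is a positive contraction with range in \((E_B)_\pi\).  So a unit vector \(\xi\in(F_B)_\pi\) has \(\norm{\pi(g)\xi}\le\eps/2\).  This proves the claim.  Lemma~\ref{lem:kernel} now gives \(F'\subseteq F\) with \(K\subseteq\supp F'\) and \(\norm{\pi(g)\zeta}\le\eps\norm{\zeta}\) for \(\zeta\in F'_\pi\).  Since \(g\) is a unit for~\(E'\), the right ideals \(E'\) and~\(F'\) are \(\eps\)-orthogonal.
\end{proof}

By the definition of~\(J\), the following holds in the quotient~\(B\):
\begin{equation}
  \label{eq:bounded_below}
  y^*e^2y\ge\eps^2y^*y\qquad\text{for all }y\text{ in the image of }F.
\end{equation}

\begin{lemma}
  \label{lem:projection}
  Theorem~\textup{\ref{the:separation}} holds if \(E=qA\) for a projection \(q\in A\).
\end{lemma}

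\begin{proof}
  By Lemma~\ref{lem:reduction} with \(e=q\), it suffices to find orthogonal \(E'\) and~\(F'\) when \(q\) is bounded below on~\(F\) as in~\eqref{eq:bounded_below}.  Then \(qF\) is a closed right ideal in~\(qA\) with the same support as~\(F\).  Lemma~\ref{lem:complement} gives \(S\subseteq qF\) such that the supports of \(S\) and of \(E'\defeq qA\cap S^\perp\) contain~\(K\).  Put \(F'\defeq\{y\in F:qy\in S\}\).  Then \(qF'=S\), so that \(K\subseteq\supp F'\).  If \(x\in E'\) and \(y\in F'\), then \(x^*y=x^*qy=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:separation}}]
  We first make~\(E\) small compared to~\(F\).  Choose \(F_0\Subset F\) with \(K\subseteq\supp F_0\), and let \(f\in F\) be a unit for~\(F_0\).  Lemma~\ref{lem:link} gives \(w\in E\cap F_0^*\) with \(K\subseteq\supp w\).  Choose \(z\in\gen{w}\cap\gen{w}^*\) with \(z^2=0\) and \(K\subseteq\supp z\), and put \(E_1\defeq\gen{z}\subseteq E\).  Then
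  \[
    E_1\oplus E_1\cong\gen{z}\oplus\gen{z^*}\subseteq\gen{w}\cong\gen{w^*}\subseteq F_0.
  \]
  This isometric embedding is given by elements \(x_1,x_2\in F_0\) with \(x_i^*x_j=\delta_{ij}zz^*\).  Hence it descends to all quotients of~\(A\).  Choose \(E_0\Subset E_1\) with \(K\subseteq\supp E_0\), and let \(e\in E_1\) be a unit for~\(E_0\).

  Apply Lemma~\ref{lem:reduction} to \(E_0\), \(F\) and~\(e\).  We work in the resulting quotient~\(B\), keep the same names for all images, and replace \(K\) by \(K\cap\hat B\).  We must show that \(E_0\) and~\(F\) are \(\eps/2\)-separable over~\(K\).  By~\eqref{eq:bounded_below}, the element \(y\defeq ef^{1/2}\in E_1\) satisfies \(\eps^2f\le y^*y\le f\).  So \(\gen{f}=\gen{y^*y}\cong\gen{y}\subseteq E_1\).  Thus \(\gen{f}\oplus\gen{f}\) embeds isometrically into~\(F_0\).  This gives \(s,t\in F_0\) with
  \[
    s^*s=t^*t=f,\qquad s^*t=0,\qquad fs=s,\qquad ft=t.
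  \]
  Now we use the construction of Blackadar and Cuntz~\cite{BC}.  Since \((1-f)^{1/2}s=0\), the element \(v\defeq s+(1-f)^{1/2}\) of the unitisation of~\(B\) is an isometry.  The projection
  \[
    q\defeq1-vv^*=f-ss^*-s(1-f)^{1/2}-(1-f)^{1/2}s^*
  \]
  lies in~\(F\) because \(s\in F\) and \(s^*\in\gen{f}\).  And \(v^*t=0\) gives \(qt=t\).  Therefore, \(\supp q\supseteq\supp t=\supp f\supseteq K\).  By Lemma~\ref{lem:projection}, the right ideals \(qB\subseteq F\) and~\(E_0\) are \(\eps/2\)-separable over~\(K\).
\end{proof}

\section{Sections over spaces with property C}
\label{sec:sections}

\begin{definition}[\cite{Haver,AG}]
  A compact Hausdorff space~\(X\) has \emph{property~C} if for every sequence of open covers \(\U_1,\U_2,\dotsc\) there are \(n\in\N\) and finite families \(\V_1,\dotsc,\V_n\) of open sets that together cover~\(X\), such that the members of~\(\V_i\) are pairwise disjoint and each lies in a member of~\(\U_i\).  A locally compact Hausdorff space \emph{locally has property~C} if all its compact subsets have property~C.
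\end{definition}

Compact spaces of finite covering dimension have property~C, and so do countable-dimensional compact metrisable spaces (see~\cite{AG}).  For \(X=[0,1]\), we may always take \(n=2\): let \(\V_1\) consist of the open intervals of a fine partition and \(\V_2\) of small neighbourhoods of their end points.

A \emph{\(\Cont_0(X)\)-algebra} is a \(\Cst\)-algebra~\(A\) with a non-degenerate \(^*\)-homomorphism from \(\Cont_0(X)\) into the central multipliers of~\(A\).  Its fibres are the quotients \(A_x\defeq A/\Cont_0(X\setminus\{x\})A\), which may be zero.  We write \(a_x\) and~\(M_x\) for the images in~\(A_x\) of an element~\(a\) and a subset~\(M\).  The function \(x\mapsto\norm{a_x}\) is upper semicontinuous with supremum~\(\norm{a}\), and there is a continuous map \(\hat A\to X\) with fibres~\(\hat A_x\) (see \cite[Appendix~C]{Williams}).

A \emph{parameter space} is a compact subset~\(P\) of some~\(\R^r\).  Its cone \(\Cone(P)\) is again a parameter space and contains~\(P\) as its base.  The cone over the empty set is a point.  A map~\(v\) from~\(P\) to a Banach space has a \emph{radial extension}~\(\tilde v\) to \(\Cone(P)\), which is affine on each ray and vanishes at the apex.

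The following proposition is a bundle version of the selection theorem in~\cite{Uspenskij}, and we use the same induction over nerves of covers.

\begin{proposition}
  \label{pro:sections}
  Let \(X\) be compact with property~C and let \(A\) be a \(\Cont(X)\)-algebra.  Let \(M\subseteq A\) be a closed \(\Cont(X,\R)\)-submodule such that each \(M_x\) is closed.  Let \(\Good_0(x)\subseteq\Good_1(x)\subseteq\dotsb\) be subsets of~\(M_x\).  Assume the following for all \(x\in X\), \(\ell\in\N\) and all parameter spaces~\(P\):
  \begin{enumerate}[label=\textup{(S\arabic*)}]
  \item\label{S1} if \(v\colon P\to M\) is continuous and \(v(P)_x\subseteq\Good_\ell(x)\), then \(v(P)_y\subseteq\Good_{\ell+1}(y)\) for all~\(y\) in a neighbourhood of~\(x\);
  \item\label{S2} every continuous map \(P\to\Good_\ell(x)\) extends to a continuous map \(\Cone(P)\to\Good_{\ell'}(x)\) for some~\(\ell'\).
  \end{enumerate}
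  Then there are \(v\in M\) and \(\ell\in\N\) with \(v_x\in\Good_\ell(x)\) for all \(x\in X\).  If \(X=[0,1]\), then \ref{S2} is only needed for finite~\(P\).
\end{proposition}

\begin{proof}
  Given finite open covers \(\U_1,\dotsc,\U_n\), let \(\Sigma_n\) be the space of probability measures on \(\U_1\sqcup\dotsb\sqcup\U_n\) whose support meets each~\(\U_i\) in at most one element.  Let \(\Sigma_n(x)\) be the closed subset of measures supported on those~\(U\) with \(x\in\overline U\).  We recursively build such covers and continuous maps \(v_n\colon\Sigma_n\to M\) such that, for some~\(\ell_n\),
  \begin{equation}
    \label{eq:nerve}
    v_n(t)_x\in\Good_{\ell_n}(x)\qquad\text{for all }x\in X,\ t\in\Sigma_n(x).
  \end{equation}
  We start with \(\Sigma_0=\emptyset\).  Suppose that \(v_n\) is given, and fix \(x\in X\).  By~\ref{S2}, the map in~\eqref{eq:nerve} extends to a map \(h\colon\Cone(\Sigma_n(x))\to\Good_{\ell'}(x)\).  The function \(t\mapsto h(t)-\tilde v_n(t)_x\) vanishes on~\(\Sigma_n(x)\).  Extend it by~\(0\) on~\(\Sigma_n\) and then, by Dugundji's theorem, to a continuous map \(\Cone(\Sigma_n)\to M_x\).  By the Bartle--Graves Theorem, \(M\to M_x\) has a continuous section that maps \(0\) to~\(0\).  Composing with it and adding~\(\tilde v_n\), we get a map \(w^x\colon\Cone(\Sigma_n)\to M\) that extends~\(v_n\) and lifts~\(h\).

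  By~\ref{S1}, there is an open neighbourhood~\(U^x\) of~\(x\) such that \(w^x(t)_y\in\Good_{\ell'+1}(y)\) for all \(y\in\overline{U^x}\) and \(t\in\Cone(\Sigma_n(x))\).  We shrink it so that \(\Sigma_n(y)\subseteq\Sigma_n(x)\) for \(y\in\overline{U^x}\).  Let \(\U_{n+1}\) be a finite cover by such sets.  Then \(\Sigma_{n+1}\) is a union of cones over~\(\Sigma_n\), one for each \(U^x\in\U_{n+1}\).  The maps~\(w^x\) combine to the required map~\(v_{n+1}\).

  Apply property~C to the sequence~\((\U_i)\) and choose a partition of unity subordinate to \(\V_1\sqcup\dotsb\sqcup\V_n\).  Assign to each member of~\(\V_i\) a member of~\(\U_i\) that contains it.  This defines a continuous map \(\kappa\colon X\to\Sigma_n\) with \(\kappa(x)\in\Sigma_n(x)\).  Approximate \(v_n\circ\kappa\) uniformly by functions \(x\mapsto\sum f_j(x)m_j\) with \(f_j\in\Cont(X,\R)\) and \(m_j\in M\).  The corresponding elements \(\sum f_jm_j\) converge to some \(v\in M\) with \(v_x=v_n(\kappa(x))_x\) for all~\(x\).  This is the desired element.  If \(X=[0,1]\), then we may stop at \(n=2\), and \(\Sigma_0(x)\) and \(\Sigma_1(x)\) are finite.
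\end{proof}

For finite~\(P\), condition~\ref{S2} says that some \(\Good_\ell(x)\) is non-empty and that any two points of \(\Good_\ell(x)\) are joined by a path in some \(\Good_{\ell'}(x)\).

We will take for~\(M\) a right ideal~\(E\), its set~\(E_{\mathrm{sa}}\) of self-adjoint elements, or \(E\cap F^*\) for two right ideals.  Their images in~\(A_x\) are \(E_x\), \((E_x)_{\mathrm{sa}}\) and \(E_x\cap F_x^*\), respectively.  This is because a surjective \(^*\)-homomorphism, here \(\Mat_2(A)\to\Mat_2(A_x)\), maps hereditary subalgebras onto hereditary subalgebras.

\section{The Global Glimm Property for bundles}
\label{sec:Glimm}

\begin{theorem}
  \label{the:Glimm_bundle}
  Let \(X\) locally have property~C.  A \(\Cont_0(X)\)-algebra has the Global Glimm Property if and only if all its fibres have it.
\end{theorem}

We will find the square-zero element in two steps, using the following two spaces.  Let \(E,F\) be right ideals in a \(\Cst\)-algebra~\(B\) and let \(K\subseteq\supp E\cap\supp F\) be compact.  Put
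\begin{align*}
  \mathcal I(E,K)&\defeq\{v\in E_{\mathrm{sa}}:K\subseteq\supp v_+\cap\supp v_-\},\\
  \mathcal N(E,F,K)&\defeq\{v\in E\cap F^*:K\subseteq\supp v\}.
\end{align*}

\begin{lemma}
  \label{lem:Glimm_connected}
  If \(B\) has the Global Glimm Property, then \(\mathcal I(E,K)\) and \(\mathcal N(E,F,K)\) are non-empty and path-connected.
\end{lemma}

\begin{proof}
  The first space contains \(zz^*-z^*z\) for any \(z\in E\cap E^*\) with \(z^2=0\) and \(K\subseteq\supp z\).  The second one is non-empty by Lemma~\ref{lem:link}.

  Let \(v_0,v_1\in\mathcal N(E,F,K)\).  Theorem~\ref{the:separation} and Lemma~\ref{lem:shrink} give positive elements \(p_i\in\gen{v_i}\) with \(K\subseteq\supp p_i\) such that \(\gen{p_0}\) and~\(\gen{p_1}\) are \(1/2\)-orthogonal.  Let \(\pi\in K\).  Then \(\pi(p_iv_i)\neq0\).  Since \(1-\tau+\tau p_i\) is invertible for \(0\le\tau<1\), no element of the segment from~\(v_i\) to~\(p_iv_i\) vanishes at~\(\pi\).  The same holds for the segment from \(p_0v_0\) to~\(p_1v_1\), because the ranges of \(\pi(p_0)\) and~\(\pi(p_1)\) meet only in~\(0\).

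  Let \(v_0,v_1\in\mathcal I(E,K)\).  Applying Theorem~\ref{the:separation} four times, we get positive contractions \(p_i^\pm\in\gen{(v_i)_\pm}\) of norm~\(1\) on~\(K\) such that each \(\gen{p_0^\pm}\) is \(1/2\)-orthogonal to both \(\gen{p_1^+}\) and~\(\gen{p_1^-}\).  Put \(u_i\defeq p_i^+-p_i^-\) and let \(\pi\in K\).  The quadratic forms of \(\pi(v_i)\) and~\(\pi(u_i)\) are both positive definite on \(\gen{p_i^+}_\pi\) and negative definite on \(\gen{p_i^-}_\pi\).  So the segment from~\(v_i\) to~\(u_i\) lies in \(\mathcal I(E,K)\).  Choose a unit vector \(\xi\in\gen{p_0^+}_\pi\) with \(\inner{\xi}{\pi(u_0)\xi}>1/2\).  Then \(\inner{\xi}{\pi(u_1)\xi}\ge-1/4\).  Hence \(\pi((1-\tau)u_0+\tau u_1)\) has a non-zero positive part for \(\tau\le1/2\).  The negative part and the case \(\tau\ge1/2\) follow by symmetry.
\end{proof}

\begin{lemma}
  \label{lem:Glimm_cone}
  Let \(P\) be a parameter space such that \(\Cont(\Cone(P),B)\) has the Global Glimm Property.  Then every continuous map~\(v\) from~\(P\) to \(\mathcal I(E,K)\) or to \(\mathcal N(E,F,K)\) extends to a continuous map from \(\Cone(P)\) to the same space.
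\end{lemma}

\begin{proof}
  It suffices to find a map~\(u\) from \(\Cone(P)\) to this space such that the segment from~\(v(t)\) to~\(u(t)\) stays in it for all \(t\in P\).  We work in \(\Cont(\Cone(P),B)\), whose spectrum is \(\Cone(P)\times\hat B\).  Let \(\tilde E\) and~\(\tilde F\) be the right ideals of functions with values in \(E\) and~\(F\).  Put \(K_0\defeq P\times K\) and \(K_1\defeq\Cone(P)\times K\).

  Let \(v\) take values in \(\mathcal N(E,F,K)\).  Lemma~\ref{lem:complement} gives \(S\subseteq\gen{\tilde v}\) with \(K_0\subseteq\supp S\) and \(K_1\subseteq\supp(\tilde E\cap S^\perp)\).  Lemma~\ref{lem:link} gives \(u\in\mathcal N(\tilde E\cap S^\perp,\tilde F,K_1)\).  If \(\pi\in K_0\) and \(0\neq\xi\in S_\pi\), then \(\pi(\tilde v)^*\xi\neq0\) and \(\pi(u)^*\xi=0\).  So \(u\) is as required.

  Let \(v\) take values in \(\mathcal I(E,K)\).  Apply Lemma~\ref{lem:complement} first to \(\gen{\tilde v_+}\subseteq\tilde E\), giving~\(S^+\), and then to \(\gen{\tilde v_-}\subseteq\tilde E\cap(S^+)^\perp\), giving~\(S^-\).  Then \(K_0\subseteq\supp S^\pm\), and the support of \(Y\defeq\tilde E\cap(S^+)^\perp\cap(S^-)^\perp\) contains~\(K_1\).  Choose \(u\in\mathcal I(Y,K_1)\).  For \(\pi\in K_0\), the form of \(\pm\pi(\tilde v)\) is positive definite on~\(S^\pm_\pi\), and \(\pi(u)\) vanishes there.  So \(u\) is as required.
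\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:Glimm_bundle}}]
  The property passes to the fibres because they are quotients.  Conversely, let all fibres of~\(A\) have the Global Glimm Property.  The algebra~\(A\) is the inductive limit of the ideals \(\Cont_0(U)A\) for relatively compact open \(U\subseteq X\).  Each of them is an ideal in the restriction of~\(A\) to~\(\overline U\).  So we may assume \(X\) to be compact.

  Let \(E\) be a right ideal in~\(A\), let \(K\subseteq\supp E\) be compact, and put \(K_x\defeq K\cap\hat A_x\).  We want to apply Proposition~\ref{pro:sections} twice, with sets~\(\Good_\ell(x)\) that do not depend on~\(\ell\).  First take \(M=E_{\mathrm{sa}}\) and \(\Good_\ell(x)=\mathcal I(E_x,K_x)\).  This yields \(v\in\mathcal I(E,K)\).  Put \(E^\pm\defeq\gen{v_\pm}\).  Then take \(M=E^+\cap(E^-)^*\) and \(\Good_\ell(x)=\mathcal N(E^+_x,E^-_x,K_x)\).  This yields \(z\in\mathcal N(E^+,E^-,K)\).  Now \(z\in E\cap E^*\), \(z^2=0\) and \(K\subseteq\supp z\), as desired.

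  It remains to check the hypotheses.  In both cases, the pairs \((t,\pi)\in P\times K\) at which a given map \(P\to M\) violates the support condition form a closed subset of the compact space \(P\times K\).  Its image in~\(X\) is compact, hence closed.  This gives~\ref{S1}.  Lemma~\ref{lem:Glimm_connected} gives~\ref{S2} for finite~\(P\).  So the theorem holds for \(X=[0,1]\).  By induction, the Global Glimm Property passes from~\(B\) to \(\Cont([0,1]^r,B)\), and thus to \(\Cont(P,B)\) for each parameter space~\(P\).  Now Lemma~\ref{lem:Glimm_cone} gives~\ref{S2} in general.
\end{proof}

\section{Bundles of pure C*-algebras}
\label{sec:pure}

\begin{theorem}
  \label{the:pure_bundle}
  Let \(X\) locally have property~C.  A \(\Cont_0(X)\)-algebra is pure if and only if all its fibres are pure.
\end{theorem}

The proof fills this section.  We are going to patch embeddings of one right ideal into another.  This requires room in the complement of an embedding.  Ranks may be infinite, so that we cannot subtract them.  The next lemma replaces subtraction by a condition on supports.

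\begin{lemma}
  \label{lem:room}
  Let \(B\) be pure, \(F\subseteq B\) a principal right ideal, \(T\in B\), \(\alpha\in\Cu(B)\) and \(r\ge1\).  Assume
  \[
    (r+2)\alpha\le[F],\qquad[T^*T]\le\alpha,\qquad\supp T\subseteq O(F,T,\eps).
  \]
  Then the right ideal \(N\subseteq F\) in Lemma~\textup{\ref{lem:kernel}} satisfies \(r\alpha\le[N]\).
\end{lemma}

\begin{proof}
  Put \(\beta\defeq[(T^*T-\eps^2/2)_+]\le\alpha\).  Since \(\supp T\subseteq\supp N\), we have \(\beta\le k[N]\) for some~\(k\) by~\ref{R3}.  And \((r+1)\alpha+\beta\le[F]\le[N]+\beta\).  Induction gives
  \[
    j(r+1)\alpha+\beta\le j[N]+\beta\le(j+k)[N]\qquad\text{for all }j\ge1.
  \]
  For \(j=r(k+1)\), we have \(j(r+1)=(j+k+1)r\).  So \(r\alpha<_s[N]\).
\end{proof}

\begin{definition}
  A \emph{ladder} in a \(\Cst\)-algebra is a sequence of principal right ideals \((D_\ell)_{\ell\ge0}\) such that \(D_{\ell+1}\Subset D_\ell\) and \((D_{\ell+1})_\pi\neq(D_\ell)_\pi\) for all \(\pi\in\supp D_{\ell+1}\).  For a right ideal~\(F\), let \(\mathcal E_\ell(F)\) be the set of all \(v\in F\) for which there is \(\eta>0\) with \(\norm{\pi(v)\zeta}\ge\eta\norm{\zeta}\) for all~\(\pi\) and all \(\zeta\in(D_\ell)_\pi\).
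\end{definition}

The sets \(\mathcal E_\ell(F)\) increase with~\(\ell\), and \(\eta\) may be chosen uniformly on their compact subsets.  A ladder in~\(B\) gives ladders in all quotients of~\(B\) and in \(\Cont(P,B)\), which we denote by the same letters.  We choose units \(e_\ell\in D_\ell\) for~\(D_{\ell+1}\) and put \(d_\ell\defeq2(e_\ell-1/2)_+\).  This is another unit for~\(D_{\ell+1}\).  By~\ref{R2}, any principal right ideal~\(N\) with \([D_0]\le[N]\) contains an element~\(u\) with \(u^*u=d_\ell\).  Such an element is a contraction and is isometric on~\(D_{\ell+1}\).

\begin{lemma}
  \label{lem:ladder}
  Let \(A\) have the Global Glimm Property, \(a\in A_+\) and \(\delta>0\).  There is a ladder in \(\Mat_2(A)\) with \([(a-\delta)_+]\le[D_\ell]\le2[a]\) for all~\(\ell\).
\end{lemma}

\begin{proof}
  Choose \(0<\delta_0<\delta_1<\dotsb<\delta\) and put \(K\defeq\{\pi:\norm{\pi(a)}\ge\delta_0\}\).  Let \(g_0\defeq a\).  Given \(g_\ell\ge0\) with \(K\subseteq\supp g_\ell\), choose \(z_\ell\in\overline{g_\ell Ag_\ell}\) with \(z_\ell^2=0\) and \(K\subseteq\supp z_\ell\).  Then choose \(g_{\ell+1}\ge0\) with \(\gen{g_{\ell+1}}\Subset\gen{z_\ell}\) and \(K\subseteq\supp g_{\ell+1}\).  Put \(D_\ell\defeq\gen{(a-\delta_\ell)_+\oplus g_\ell}\).  Then \(D_{\ell+1}\Subset D_\ell\), and the inequalities hold.  If \(\pi\in\supp D_{\ell+1}\), then \(\pi(z_\ell)\neq0\).  So \(0\oplus\gen{z_\ell^*}_\pi\) is a non-zero subspace of~\((D_\ell)_\pi\) that is orthogonal to~\((D_{\ell+1})_\pi\).
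\end{proof}

In the next three lemmas, \(B\) is a pure \(\Cst\)-algebra with a ladder~\((D_\ell)\), and \(F\subseteq B\) is a principal right ideal with \(5[D_0]\le[F]\).

\begin{lemma}
  \label{lem:embedding_complement}
  Let \(v\in F\) and \(\eps>0\).  Assume that each \(\pi(v)\) is either zero or bounded below on~\((D_\ell)_\pi\).  There is a principal right ideal \(N\subseteq F\) with \(3[D_0]\le[N]\) and
  \[
    \abs{\inner{\xi}{\pi(v)\zeta}}\le\eps\norm{\xi}\norm{\zeta}
    \qquad\text{for all }\pi\in\hat B,\ \xi\in N_\pi,\ \zeta\in(D_{\ell+2})_\pi.
  \]
\end{lemma}

\begin{proof}
  Put \(T\defeq d_{\ell+1}v^*\).  Then \([T^*T]\le[D_0]\).  Let \(\pi(T)\neq0\).  Then \(\pi(v)\neq0\) and \(\pi\in\supp D_{\ell+1}\).  Hence \(\pi(v)(D_{\ell+1})_\pi\) is a proper closed subspace of \(\pi(v)(D_\ell)_\pi\subseteq F_\pi\).  A unit vector in~\(F_\pi\) orthogonal to it is annihilated by~\(\pi(T)\).  So Lemma~\ref{lem:room} applies with \(\alpha=[D_0]\) and \(r=3\).  The estimate holds because \(\inner{\xi}{\pi(v)\zeta}=\inner{\pi(T)\xi}{\zeta}\).
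\end{proof}

Suppose that \(\pi(v)\) is bounded below by~\(2\eps\) on~\((D_\ell)_\pi\), and let \(u\in N\).  Then the estimate in the lemma implies
\begin{equation}
  \label{eq:segment}
  \norm{\pi((1-\tau)v+\tau u)\zeta}^2\ge
  \tfrac12\bigl((1-\tau)^2\norm{\pi(v)\zeta}^2+\tau^2\norm{\pi(u)\zeta}^2\bigr)
\end{equation}
for \(\zeta\in(D_{\ell+2})_\pi\) and \(\tau\in[0,1]\).

\begin{lemma}
  \label{lem:pure_connected}
  The set \(\mathcal E_1(F)\) is non-empty.  Any two elements \(v_0,v_1\in\mathcal E_\ell(F)\) are joined by a path in \(\mathcal E_{\ell+2}(F)\).
\end{lemma}

\begin{proof}
  The first claim holds because \([D_0]\le[F]\).  Let \(2\eps\) be a lower bound for \(v_0\) and~\(v_1\) on~\(D_\ell\), and let \(N_0,N_1\) be the right ideals given by Lemma~\ref{lem:embedding_complement}.  We are going to find \(u_i\in N_i\) with \(u_i^*u_i=d_1\) and \(\norm{u_0^*u_1}\le1/2\).  Then the segment from~\(u_0\) to~\(u_1\) lies in \(\mathcal E_2(F)\).  And the segment from~\(v_i\) to~\(u_i\) lies in \(\mathcal E_{\ell+2}(F)\) by~\eqref{eq:segment}.

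  The compact set \(L\defeq\{\pi:\norm{\pi(d_0)}\ge1\}\) satisfies \(\supp D_1\subseteq L\subseteq\supp N_0\).  Choose \(w\in N_1\) with \(w^*w=d_0\).  Theorem~\ref{the:separation} gives \(1/8\)-orthogonal right ideals \(S_0\subseteq N_0\) and \(S_1\subseteq\gen{w}\) whose supports contain~\(L\).  Intersecting~\(S_1\) with the two-sided ideal generated by~\(S_0\), we arrange that \(\supp S_1\subseteq\supp S_0\).  Choose \(S_2\Subset S_1\) with \(L\subseteq\supp S_2\), and let \(h\in S_1\) be a unit for~\(S_2\).  Then \([h^2]\le[ww^*]\le[D_0]\).

  If \(\pi(h)\neq0\), then there is a unit vector \(\xi\in(S_0)_\pi\), and \(\norm{\pi(h)\xi}\le1/8\).  So \(\supp h\subseteq O(N_0,h,1/4)\).  Lemma~\ref{lem:room} with \(r=1\) gives \(N_0'\subseteq N_0\) with \([D_0]\le[N_0']\) on which \(h\) has norm at most~\(1/4\).  Choose \(u_0\in N_0'\) with \(u_0^*u_0=d_1\).  Then \(\norm{hu_0}\le1/4\).

  If \(\pi(u_0)\neq0\), then \(\pi\in L\).  So there is a unit vector \(\xi\in(S_2)_\pi\subseteq(N_1)_\pi\), and \(\norm{\pi(u_0^*)\xi}=\norm{\pi(u_0^*h)\xi}\le1/4\).  Thus \(\supp u_0^*\subseteq O(N_1,u_0^*,1/2)\).  Lemma~\ref{lem:room} gives \(N_1'\subseteq N_1\) with \([D_0]\le[N_1']\) on which \(u_0^*\) has norm at most~\(1/2\).  Any \(u_1\in N_1'\) with \(u_1^*u_1=d_1\) will do.
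\end{proof}

\begin{lemma}
  \label{lem:pure_cone}
  Let \(P\) be a parameter space such that \(\Cont(\Cone(P),B)\) is pure.  Every continuous map \(v\colon P\to\mathcal E_\ell(F)\) extends to a continuous map \(\Cone(P)\to\mathcal E_{\ell+2}(F)\).
\end{lemma}

\begin{proof}
  Let \(2\eps\) be a lower bound on~\(D_\ell\) for all~\(v(t)\).  Apply Lemma~\ref{lem:embedding_complement} to the radial extension \(\tilde v\in\Cont(\Cone(P),B)\).  Choose \(u\in N\) with \(u^*u=d_0\).  Then \(u\) maps \(\Cone(P)\) to \(\mathcal E_1(F)\).  By~\eqref{eq:segment}, the linear homotopy from~\(v\) to~\(u|_P\) stays in \(\mathcal E_{\ell+2}(F)\).
\end{proof}

In the next two propositions, \(X\) is compact with property~C and \(A\) is a stable \(\Cont(X)\)-algebra with pure fibres.  We also assume the following, which will turn out to be automatic:
\begin{equation}
  \label{eq:assumption}
  X=[0,1],\text{ or }\Cont(P,A_x)\text{ is pure for all }x\text{ and all parameter spaces }P.
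\end{equation}

\begin{proposition}
  \label{pro:comparison}
  Let \(a,b\in A_+\).  If \(10[a_x]\le[b_x]\) for all \(x\in X\), then \([a]\le[b]\).
\end{proposition}

\begin{proof}
  Let \(\delta>0\).  By Theorems \ref{the:TV} and~\ref{the:Glimm_bundle}, \(A\) has the Global Glimm Property.  Take the ladder in \(\Mat_2(A)\) from Lemma~\ref{lem:ladder} and put \(F\defeq\gen{b\oplus0}\).  Then \(5[D_0]\le[F]\) holds in each fibre.  We apply Proposition~\ref{pro:sections} with \(M=F\) and \(\Good_\ell(x)=\mathcal E_\ell(F_x)\).  Condition~\ref{S2} holds, to the extent needed, by \eqref{eq:assumption} and Lemmas \ref{lem:pure_connected} and~\ref{lem:pure_cone}.

  To check~\ref{S1}, let \(v\colon P\to F\) be continuous, with all \(v(t)_x\) bounded below by~\(\eta\) on~\(D_\ell\).  The negative parts of the elements \(d_\ell(v(t)^*v(t)-\eta^2)d_\ell\) form a compact set and vanish at~\(x\).  So their norms are at most \(3\eta^2/4\) at all points~\(y\) in a neighbourhood of~\(x\).  Then \(v(t)_y\) is bounded below by~\(\eta/2\) on~\(D_{\ell+1}\).

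  We get \(v\in F\) and~\(\ell\) with \(v_x\in\mathcal E_\ell(F_x)\) for all~\(x\).  By the previous paragraph and compactness, there is one lower bound \(\eta>0\) for all~\(v_x\) on~\(D_{\ell+1}\).  Write \(D_{\ell+1}=\gen{d}\) with \(d\ge0\).  Then \(\eta^2d^2\le dv^*vd\).  Hence \([(a-\delta)_+]\le[d]\le[vv^*]\le[b]\).  Since \(\delta\) is arbitrary, \([a]\le[b]\).
\end{proof}

\begin{proposition}
  \label{pro:divisibility}
  Let \(a\in A_+\), \(\eps>0\) and \(k\ge1\).  There is \(\gamma\in\Cu(A)\) with \(k\gamma\le[a]\) and \([(a-2\eps)_+]\le1200k\gamma\).
\end{proposition}

\begin{proof}
  Put \(a'\defeq(a-2\eps)_+\).  We claim that for all \(x\in X\) and \(m\ge1\) there is \(c\in A_+\) with
  \begin{equation}
    \label{eq:local_division}
    m[c_y]\le[a_y],\qquad[a'_y]\le2m[c_y]
  \end{equation}
  for all~\(y\) near~\(x\).  Almost divisibility in~\(A_x\) gives \(g\in A_+\) with \(m[g_x]\le[a_x]\) and \([(a_x-\eps/2)_+]\le2m[g_x]\).  Choose \(\delta>0\) such that \(c\defeq(g-\delta)_+\) satisfies \([(a_x-\eps)_+]\le2m[c_x]\).  By \ref{R1} and upper semicontinuity, an inequality \([p_x]\le[q_x]\) implies \([(p_y-\rho)_+]\le[q_y]\) for~\(y\) near~\(x\), for any fixed \(\rho>0\).  This proves the claim.

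  Put \(R\defeq30k\).  For \(i\ge1\), let \(\U_i\) be a cover by open sets on which~\eqref{eq:local_division} can be solved for \(m=2^iR\).  Let \(\V_1,\dotsc,\V_n\) be given by property~C.  Choose a solution~\(c_V\) on each \(V\in\V_i\) and a subordinate partition of unity~\((f_V)\).  Define
  \[
    \gamma\defeq\sum_{i=1}^n\sum_{V\in\V_i}\sum_{j=0}^{2^i-1}\bigl[(f_V-j2^{-i})_+\cdot c_V\bigr].
  \]
  Fix \(x\in X\).  For each~\(i\), at most one \(V\in\V_i\) contains~\(x\).  It contributes \(m_i\defeq\lceil2^if_V(x)\rceil\) copies of \([(c_V)_x]\) to the image~\(\gamma_x\) of~\(\gamma\) in \(\Cu(A_x)\).  Put \(m_i\defeq0\) if there is no such~\(V\).  Then \(1\le\sum m_i2^{-i}\le2\).  Multiply~\eqref{eq:local_division} by \(m_i2^{n-i}\) and sum over~\(i\).  This gives
  \[
    2^nR\gamma_x\le2^{n+1}[a_x],\qquad2^n[a'_x]\le2^{n+1}R\gamma_x.
  \]
  The first inequality says \(3\cdot2^n(10k\gamma_x)\le2\cdot2^n[a_x]\).  The second one implies \(2^{n+1}(10[a'_x])\le2^n(40R\gamma_x)\).  By almost unperforation, \(10k\gamma_x\le[a_x]\) and \(10[a'_x]\le1200k\gamma_x\).  Now apply Proposition~\ref{pro:comparison} twice.
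\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:pure_bundle}}]
  Pureness passes to quotients.  For the converse, we may assume \(X\) to be compact, as in the proof of Theorem~\ref{the:Glimm_bundle}.  We may also replace the algebra~\(A\) by \(A\otimes\Comp\).  Suppose first that~\eqref{eq:assumption} holds.  Let \(\alpha<_s\beta_j\) in \(\Cu(A)\) for \(j=0,\dotsc,9\).  Then \(10\alpha\le\sum\beta_j\) holds in each fibre, and Proposition~\ref{pro:comparison} gives \(\alpha\le\sum\beta_j\).  Together with Proposition~\ref{pro:divisibility}, this says that \(A\) is \((9,1199)\)-pure.  So \(A\) is pure by Theorem~\ref{the:APTV}.

  In particular, the theorem holds for \(X=[0,1]\).  By induction, \(\Cont([0,1]^r,B)\) is pure for all pure~\(B\) and all~\(r\).  Passing to quotients, we see that \(\Cont(P,B)\) is pure for all parameter spaces~\(P\).  So~\eqref{eq:assumption} always holds.
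\end{proof}

\section{Applications and examples}
\label{sec:applications}

A \(\Cst\)-algebra~\(A\) is purely infinite if and only if \(2\alpha=\alpha\) for all \(\alpha\in\Cu(A)\) \cite[Theorems 4.16 and~4.23]{KR1}.  The following is proved in~\cite{BK} for continuous bundles with simple fibres over finite-dimensional spaces.

\begin{corollary}
  Let \(X\) locally have property~C.  A \(\Cont_0(X)\)-algebra is purely infinite if and only if all its fibres are.
\end{corollary}

\begin{proof}
  Pure infiniteness passes to quotients, ideals and inductive limits~\cite{KR1}.  So it remains to treat a stable algebra~\(A\) with purely infinite fibres over a compact space.  These fibres are pure.  For \(\alpha\in\Cu(A)\), the inequality \(10\cdot2\alpha\le\alpha\) holds in each fibre.  So \(2\alpha\le\alpha\) by Proposition~\ref{pro:comparison}.
\end{proof}

\begin{example}
  A unital \(\Cst\)-algebra is a bundle over the spectrum of its centre, and the fibres are its Glimm quotients.  If this spectrum has property~C, then the algebra is pure if and only if all its Glimm quotients are pure.  The same holds for the Global Glimm Property.
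\end{example}

\begin{example}
  Let a locally compact group~\(G\) act freely and properly on a locally compact space~\(Y\), and let \(A\) be a \(\Cont_0(Y)\)-algebra with a compatible action of~\(G\).  Then \(A\rtimes G\) is a \(\Cont_0(Y/G)\)-algebra.  The restriction of~\(A\) to the orbit of~\(y\) is \(\Cont_0(G,A_y)\) with the translation action.  So the fibre of \(A\rtimes G\) at this orbit is \(A_y\otimes\Comp(L^2(G))\) (see~\cite{Williams}).  If \(Y/G\) locally has property~C, then \(A\rtimes G\) is pure if and only if all~\(A_y\) are pure.  In particular, it is pure if \(A\) is.
\end{example}

\begin{example}
  Let \(G\) be a countable group with a central subgroup~\(Z\) of finite torsion-free rank.  Then \(\Cst_\lambda(G)\) is a bundle over the dual group~\(\hat Z\), which is finite-dimensional.  It is a reduced twisted crossed product of \(\Cont(\hat Z)\) by~\(G/Z\) (compare~\cite{PR}).  Assume \(G/Z\) to be exact.  Then the fibre at \(\chi\in\hat Z\) is the reduced twisted group algebra \(\Cst_\lambda(G/Z,\chi\circ\sigma)\), where \(\sigma\) is a cocycle for the extension.  So \(\Cst_\lambda(G)\) is pure if and only if all these twisted group algebras are pure, whether or not they are simple.
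\end{example}

\begin{example}
  \label{exa:HRW}
  Let \(X\) be a countably infinite product of \(2\)-spheres.  There is a continuous bundle~\(A\) over~\(X\) whose fibres are all isomorphic to the CAR algebra and whose Murray--von Neumann semigroup is not almost unperforated \cite[Example~4.8]{HRW}.  Cuntz comparison of projections is Murray--von Neumann subequivalence.  So \(A\) is not pure, although all its fibres are.  Thus the hypothesis on~\(X\) in Theorem~\ref{the:pure_bundle} cannot be dropped.  We do not claim that property~C is the weakest possible hypothesis.
\end{example}

\end{document}
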